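\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\C{{\mathbb C}}\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}
\def\X{{\mathbb X}}\def\Y{{\mathbb Y}}\def\W{{\mathbb W}}\def\A{{\mathbb A}}
\def\B{{\mathbb B}}\def\U{{\mathbb U}}\def\V{{\mathbb V}}
\def\e{{\mathbf e}}\def\eps{\varepsilon}

\begin{document}
\title[Quasistaircase Macdonald polynomials]{Multiple clustering properties of quasistaircase Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunkl and Luque proved that, for suitable parameters with $q^mt^n=1$, a rectangular Macdonald polynomial splits into linear factors when one group of its variables forms a geometric progression. We prove a factorization formula, with an explicit constant, for all symmetric and nonsymmetric quasistaircase polynomials and any number of progressions, possibly of unequal lengths. Its Jack limit contains the third clustering conjecture of Bernevig and Haldane. The formula rests on a divisibility theorem for progressions of arbitrary lengths. This theorem holds for the four families of Macdonald polynomials and strengthens the theorem of Berkesch Zamaere, Griffeth and Sam even in the Jack case.
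\end{abstract}
\maketitle

\section{Introduction}
Many model wave functions for the fractional quantum Hall effect are Jack polynomials $P^{(\alpha)}_\lambda$ with $\alpha=-n/m$, where $m\geq1$ and $n\geq2$ are coprime. Their behavior when groups of particles are brought to the same point is described by clustering properties. Bernevig and Haldane \cite{BH} considered the quasistaircase partitions
\[
\lambda=[\dots,(sm+2m+3)^{n-1},(sm+m+2)^{n-1},(sm+1)^{n-1},0^{sn-1}],
\]
called staircases when $s=1$, and conjectured three such properties. The first two describe the zeros that appear when a free particle approaches one distinguished cluster. The third also predicts how clusters interact with each other. If $s-1$ clusters of $2n-1$ particles are placed at $y_1,\dots,y_{s-1}$, then $P^{(\alpha)}_\lambda$ should become proportional to
\begin{equation}\label{BH3}
\prod_{i<j}(y_i-y_j)^{(n-1)(3m+1)}\prod_{i,j}(x_i-y_j)^{2m+1}\;P^{(\alpha)}_\delta(x),
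\end{equation}
where the $x_i$ are the remaining variables and $\delta$ is a staircase.

For Macdonald polynomials a cluster becomes a geometric progression
\[
C(y,a)=(t^{a-1}y,\dots,ty,y),
\]
and the parameters satisfy $q^mt^n=1$, where $m$ and $n$ need not be coprime. Dunkl and Luque \cite{DL}, settling a conjecture of Baratta and Forrester \cite{BF}, proved that for $\ell\leq n-1$
\begin{equation}\label{rect}
P_{(m+1)^\ell}(x_1,\dots,x_\ell,C(y,n-1))=\prod_{i=1}^\ell\prod_{b=0}^m(x_i-t^{n-1}q^by),
\end{equation}
together with a nonsymmetric analogue. They ended their paper with experimental factorizations involving several clusters, and asked for the general formula.

Two main advances followed. Berkesch Zamaere, Griffeth and Sam \cite{BGS} proved the divisibility statements of the first two conjectures for a large class of Jack polynomials, and left the Macdonald case open. Colmenarejo, Dunkl and Luque \cite{CDL1} extended (\ref{rect}) to symmetric quasistaircase polynomials with a cluster of size $sn-1$, which is the exact form of the second conjecture. The nonsymmetric quasistaircase polynomials were shown to be singular in \cite{CD}. Their clustering properties were deferred in \cite{CDL2} and are still described as conjectural in \cite{CGL}. To our knowledge (\ref{BH3}) has also remained unproved.

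The aim of this paper is to give the general formula. Let $C_j$ be a cluster of size $(e_j+1)n-1$, where $e_1,\dots,e_p$ are any nonnegative integers with sum $s-1$. We prove (Theorem \ref{mainP}) that
\[
P_\lambda(x_1,\dots,x_\ell,C_1,\dots,C_p)=\gamma\cdot\Pi\cdot P_\delta(x_1,\dots,x_\ell),
\]
where $\Pi$ is an explicit product of linear forms and $\gamma\neq0$ is an explicit quotient of $q$-Pochhammer symbols. The case $p=1$ is the result of \cite{CDL1}, and the case $e_1=\dots=e_p=1$ degenerates to (\ref{BH3}). Theorem \ref{mainE} gives the corresponding formula for every singular nonsymmetric polynomial of \cite{CD}. On the way we prove a Macdonald analogue of the theorem of \cite{BGS}, for a larger class of labels and for clusters of arbitrary sizes (Theorems \ref{member} and \ref{divide}).

Section \ref{secMac} fixes the notation. In Section \ref{secWheel} we show that many Macdonald polynomials vanish on $s$ disjoint wheels, in the sense of \cite{FJMM,Kas}. Section \ref{secClust} turns this vanishing into linear factors. In Section \ref{secQS} we show that, for quasistaircases, no other factor involves the clusters, and we compare different cluster sizes. The main formulas follow in Section \ref{secMain}.

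\section{Macdonald polynomials}\label{secMac}
We keep the conventions of \cite{DL}. The facts recalled in this section hold for generic $(q,t)$ and can be found in \cite{DL,Kn1,Kn2,Las,Mac}. For $v\in\N^N$, let $v^+$ and $v^-$ be its nonincreasing and nondecreasing rearrangements, and let $v+c$ be obtained by adding $c$ to each entry. The rank function and the spectral vector of $v$ are
\[
r_v(i)=\#\{j:v_j>v_i\}+\#\{j\leq i:v_j=v_i\},\qquad\langle v\rangle_i=q^{v_i}t^{N-r_v(i)}.
\]
Unions of alphabets are written as sums, and $R(\X,\Y)=\prod_{x\in\X,y\in\Y}(x-y)$ is the resultant.

\subsection{Affine Hecke algebra}
Operators act on the right, and $s_i$ exchanges $x_i$ and $x_{i+1}$. Put
\begin{equation}\label{Ti}
fT_i=tf+\frac{tx_{i+1}-x_i}{x_{i+1}-x_i}(fs_i-f),\qquad f\tau=f(x_N/q,x_1,\dots,x_{N-1}).
\end{equation}
The $T_i$ satisfy the braid relations and $(T_i-t)(T_i+1)=0$. Note that
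\begin{equation}\label{string}
(fT_i)(z)=tf(z)\quad\text{if }z_i=tz_{i+1}.
\end{equation}

\subsection{Nonsymmetric Macdonald polynomials}
The polynomial $E_v$ has leading term $x^v$ and satisfies $E_v\xi_i=\langle v\rangle_i^{-1}E_v$, where
\[
\xi_i=t^{1-i}T_{i-1}\cdots T_1\tau T_{N-1}^{-1}\cdots T_i^{-1}.
\]
We have $E_vT_i=tE_v$ if $v_i=v_{i+1}$. With $v\Phi=[v_2,\dots,v_N,v_1+1]$,
\begin{equation}\label{raise}
E_{v\Phi}=q^{v_1}x_N\,(E_v\tau).
\end{equation}
If $v_i<v_{i+1}$ and $\rho=\langle v\rangle_{i+1}/\langle v\rangle_i$, then
\begin{align}
E_{vs_i}&=E_v\Big(T_i+\frac{1-t}{1-\rho}\Big),\label{up}\\
E_v&=\frac{(1-\rho)^2}{(1-t\rho)(t-\rho)}\,E_{vs_i}\Big(T_i+\frac{1-t}{1-\rho^{-1}}\Big).\label{down}
\end{align}
Moreover $E_{v+1}=x_1\cdots x_NE_v$, and
\begin{equation}\label{stab}
E_v(x_1,\dots,x_{N-1},0)=\begin{cases}E_{[v_1,\dots,v_{N-1}]}&\text{if }v_N=0,\\0&\text{otherwise.}\end{cases}
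\end{equation}

\subsection{Symmetric Macdonald polynomials}
The monic symmetric polynomial $P_\lambda$ is a linear combination of the $E_v$ with $v^+=\lambda$, in which $E_\lambda$ has coefficient $1$. Also
\begin{equation}\label{symm}
E_{\lambda^-}\sum_{\sigma\in\mathfrak S_N}T_\sigma=\phi_t(\mathfrak S_\lambda)P_\lambda,
\end{equation}
where $\phi_t$ is the Poincar\'e polynomial and $\mathfrak S_\lambda$ is the stabilizer of $\lambda$. In any number of variables, $c_\lambda P_\lambda$ has coefficients in $\Z[q,t]$, where
\[
c_\lambda=\prod_{(i,j)\in\lambda}\big(1-q^{\lambda_i-j}t^{\lambda'_j-i+1}\big).
\]

\subsection{Shifted Macdonald polynomials}
Let
\[
\Xi_i=t^{1-i}T_{i-1}\cdots T_1\tau(1-x_N^{-1})T_{N-1}^{-1}\cdots T_i^{-1}+x_i^{-1}.
\]
The shifted polynomial $M_v$ satisfies $M_v\Xi_i=\langle v\rangle_i^{-1}M_v$. We normalize it so that its component of top degree is $E_v$. The symmetric shifted polynomial $MS_\lambda$ is the linear combination of the $M_v$, $v^+=\lambda$, whose top component is $P_\lambda$.

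\subsection{Specialization of the parameters}
From now on $m\geq1$ and $n\geq2$ are fixed integers, and $q,t$ are nonzero complex numbers such that
\begin{equation}\label{spec}
q^at^b=1\iff(a,b)\in\Z\cdot(m,n).
\end{equation}
These are the specializations of \cite{DL,CD}. Neither $q$ nor $t$ is a root of unity. A Macdonald polynomial is \emph{regular} if its coefficients have no pole at $(q,t)$. We also fix $s\geq1$ and $N\geq sn$, and set
\[
L=N-sn+1.
\]

\section{The multi-wheel condition}\label{secWheel}
\subsection{Definitions}
Wheels were introduced in \cite{FJMM}. The nonsymmetric version below and Lemma \ref{stable} go back to Kasatani \cite{Kas}; see also \cite{FS}.

\begin{definition}
A \emph{wheel} of a point $z\in(\C^*)^N$ is a cyclic sequence of $n$ distinct indices $i_1,\dots,i_n$ (with $i_{n+1}=i_1$) such that
\[
z_{i_{a+1}}=tq^{\sigma_a}z_{i_a},\qquad\sigma_a\in\N,\qquad\sigma_1+\dots+\sigma_n=m,
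\]
and such that $i_{a+1}<i_a$ whenever $\sigma_a=0$. We denote by $I_s=I_s^{(N)}$ the ideal of Laurent polynomials vanishing at all points that have $s$ disjoint wheels.
\end{definition}

The ideal $I_s$ is graded. Any $n$ consecutive entries of a cluster form a wheel.

\begin{lemma}\label{stable}
The ideal $I_s$ is stable under $\tau^{\pm1}$ and the $T_i^{\pm1}$, hence under the $\xi_i$ and the $\Xi_i$.
\end{lemma}
\begin{proof}
Consider the map $z\mapsto(z_N/q,z_1,\dots,z_{N-1})$. A wheel avoiding the index $N$ is merely shifted. In a wheel containing $N$, the step entering $N$ has a positive exponent. The map lowers this exponent by one, and the value $0$ is allowed because the step now enters the index $1$. The exponent of the next step increases by one. So wheels go to wheels. The inverse map is treated in the same way.

Now fix the indices and exponents of $s$ disjoint wheels. They define a torus, on a dense subset of which $z_i\neq z_{i+1}$, because two entries of one wheel have ratio $t^aq^b\neq1$ with $0<a<n$. At such a point $z$, either $zs_i$ again has $s$ disjoint wheels, or some wheel steps from $i+1$ to $i$ with exponent $0$, so that $z_i=tz_{i+1}$. In both cases (\ref{Ti}) gives $(fT_i)(z)=0$ for $f\in I_s$.
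\end{proof}

\subsection{Wheels as virtual alphabets}
For a symmetric function, a wheel behaves like $m$ of the odd variables of Sergeev and Veselov. The last step of the next proof is the argument by which their super Macdonald polynomials vanish outside a fat hook \cite{SV}.

\begin{lemma}\label{hook}
Let $\lambda$ be a partition such that $\lambda_i-\lambda_{i+n-1}>m$ whenever $\lambda_{i+n-1}>0$. Then $P_\lambda$ is regular in any number of variables. If $\Y$ has $k$ letters and $\W$ is the sum of $e$ wheels, then every monomial in $\X$ occurring in $P_\lambda(\X+\Y+\W)$ has degree at least
\[
\#\{(i,j)\in\lambda:\ i>k,\ j>em\}.
\]
\end{lemma}
\begin{proof}
If $c_\lambda=0$, some cell $(i,j)$ satisfies $\lambda_i-j=cm$ and $\lambda'_j=i+cn-1$ with $c\geq1$. Then $\lambda_{i+c(n-1)}\geq\lambda_{i+cn-1}\geq j=\lambda_i-cm$, contrary to the hypothesis. So $P_\lambda$ is regular.

If $z_1,\dots,z_n$ are the successive letters of a wheel, then for $r\geq1$
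\[
(1-t^r)\sum_az_a^r=\sum_a(z_{a+1}^r-t^rz_a^r)=(q^r-1)\sum_a\sum_{b=0}^{\sigma_a-1}(tq^bz_a)^r.
\]
Hence the power sums satisfy $p_r(\W)=\frac{q^r-1}{1-t^r}p_r(\A)$ for an alphabet $\A$ of $em$ letters. Consider the morphism
\[
p_r\mapsto p_r(\X)+p_r(\Y)+\frac{q^r-1}{1-t^r}p_r(\A).
\]
The image of $P_\lambda$ is a polynomial in $\X,\Y,\A$ with regular coefficients, so it suffices to prove the bound for generic parameters. By \cite[VI, (5.1) and \S7]{Mac} this image is
\[
\sum_{\kappa\subseteq\mu\subseteq\lambda}(-1)^{|\kappa|}P_{\lambda/\mu}(\Y)\,P_{\mu/\kappa}(\X)\,Q_{\kappa'}(\A;t,q).
\]
In a nonzero term, $\kappa_1\leq em$ and $\lambda'_j-\mu'_j\leq k$ for all $j$. Therefore $|\mu/\kappa|\geq\sum_{j>em}\max(0,\lambda'_j-k)$, which is the stated number.
\end{proof}

\subsection{Admissible vectors}
For $v\in\N^N$, let $\hat v_1>\dots>\hat v_N$ be the numbers $v_i+1-\frac i{N+1}$ in decreasing order. For an integer $k\geq1$, the inequality $\hat v_a-\hat v_b>k$ means that either $v_a^+-v_b^+>k$, or $v_a^+-v_b^+=k$ and the entry of rank $a$ lies to the left of the entry of rank $b$. For $v=\lambda^-$ it just means $\lambda_a-\lambda_b>k$.

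\begin{definition}
The vector $v$ is \emph{$s$-admissible} if, for $a\geq1$,
\begin{enumerate}
\item[(A1)] $\hat v_a-\hat v_{a+n-1}>m$ when $a\leq L-n+1$;
\item[(A2)] $\hat v_a-\hat v_{a+cn-1}>cm$ when $L-n+1<a\leq L$ and $1\leq c\leq s$;
\item[(A3)] $\hat v_a-\hat v_{a+n}<m$ when $L<a\leq N-n$.
\end{enumerate}
\end{definition}

These conditions imply
\begin{equation}\label{gap}
\hat v_a-\hat v_{a+cn-1}>cm\qquad\text{if }a\leq L,\ c\geq1,\ a+cn-1\leq N.
\end{equation}
Indeed, put $j=\lfloor\frac{L-a}{n-1}\rfloor$. From $cn\leq L-a+sn$ we get $c\leq j+s$. If $c\leq j$, apply (A1) $c$ times. Otherwise apply (A1) $j$ times, and then (A2) with $c-j$ in place of $c$. In both cases the last index reached is at most $a+cn-1$.

\begin{remark}\label{remBGS}
The labels in \cite{BGS} satisfy (A1), (A3) and, instead of (A2), the stronger condition $\hat v_a-\hat v_{a+n-1}>sm$. For instance, if $n=s=2$, $m=1$ and $\lambda=[3,1,0,0]$, then $\lambda^-$ is admissible but $\lambda$ is not covered by \cite[Theorem 1.1]{BGS}.
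\end{remark}

For $s=1$, the statements on $P_\lambda$ and $E_v$ in the next theorem are due to \cite{FJMM} and \cite{Kas}. The second step of the proof adapts the intertwiner argument of \cite{BGS}. The starting point is different, and is supplied by Lemma \ref{hook}.

\begin{theorem}\label{member}
If $v$ is $s$-admissible, then $E_v$ and $M_v$ are regular and belong to $I_s$. If $\lambda^-$ is $s$-admissible, the same holds for $P_\lambda$ and $MS_\lambda$.
\end{theorem}
\begin{proof}
Call a vector $w$ \emph{good} if $E_w$ is regular and belongs to $I_s$.

\emph{A good vector.} Take $K>mN$ and $\nu=[LK,\dots,2K,K,0^{sn-1}]$. Apply Lemma \ref{hook} with $\X$ empty, $e=s$ and $k=L-1$. Since $(L,sm+1)\in\nu$, we obtain $P_\nu\in I_s$. For each rearrangement $w\neq\nu$ of $\nu$, choose $i=i(w)$ with $w_i\neq\nu_i$. Then $\langle w\rangle_i/\langle\nu\rangle_i=q^at^b$ with $|a|>mN$ and $|b|<N$, so this ratio is not $1$. The generic identity
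\[
E_\nu=P_\nu\prod_w\frac{\xi_{i(w)}-\langle w\rangle_{i(w)}^{-1}}{\langle\nu\rangle_{i(w)}^{-1}-\langle w\rangle_{i(w)}^{-1}}
\]
can therefore be specialized, and $\nu$ is good by Lemma \ref{stable}.

\emph{A path from $\nu$ to $v$.} In the real cone $\zeta_1>\dots>\zeta_N>0$, consider the walls $\zeta_a=k$ and $\zeta_a-\zeta_b=k$, for $a<b$ and integers $k\geq1$. Label a point off the walls by the list of the $\lfloor\zeta_a\rfloor$, taken in decreasing order of fractional parts. In this label $\lfloor\zeta_a\rfloor$ has rank $a$, and the label of $\hat w$ is $w$. Join $\hat\nu$ to $\hat v$ by a segment, perturbed so that it meets one wall at a time. It crosses only the walls separating its endpoints.

At a wall $\zeta_a=k$ the label changes by $\Phi^{\pm1}$, which preserves goodness by (\ref{raise}). At a wall $\zeta_a-\zeta_b=k$ two adjacent entries are exchanged. If $\zeta_a-\zeta_b$ increases we use (\ref{up}), and otherwise (\ref{down}), in both cases with $\rho=q^kt^{b-a}$. Goodness is preserved if $\rho\neq1$ in the first case, and if $\rho\notin\{1,t,t^{-1}\}$ in the second. By (\ref{spec}), we need only examine the walls with $k=cm$ and $|b-a-cn|\leq1$, where $1\leq c\leq N$.

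If $a\leq L$, then $\hat\nu_a-\hat\nu_b>K>cm$, and $\hat v_a-\hat v_b>cm$ by (\ref{gap}). So the wall is not crossed. If $a>L$, then $\hat\nu_a-\hat\nu_b<1$, so the wall can only be crossed in the increasing direction. If moreover $\rho=1$, then $b=a+cn$, and (A3) gives $\hat v_a-\hat v_b<cm$, so again the wall is not crossed. Hence $v$ is good.

\emph{The other three families.} The claim for $P_\lambda$ follows from (\ref{symm}). The operator $\Xi=\Xi_1\cdots\Xi_N$ acts on $M_w$ by $\chi_{|w|}$, where the numbers $\chi_d=q^{-d}t^{-N(N-1)/2}$ are distinct. Thus, in degree $d$, the operator $\prod_{j=0}^{d-1}(\Xi-\chi_j)/(\chi_d-\chi_j)$ sends $E_v$ to $M_v$ and $P_\lambda$ to $MS_\lambda$. It preserves regularity and $I_s$.
\end{proof}

\section{Clusters}\label{secClust}
\subsection{Clusters of arbitrary sizes}
In the next statement a free variable counts as a cluster of size $1$. By Theorem \ref{member}, the statement applies to all four families of Macdonald polynomials with admissible labels.

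\begin{theorem}\label{divide}
Let $f\in I_s$ be a polynomial. Let $\eps=0$, or let $\eps=1$ and $f$ be symmetric. Write $N=a_1+\dots+a_p$ and $a_i=e_in+k_i$ with $0\leq k_i<n$. Then $f(C(y_1,a_1),\dots,C(y_p,a_p))$ is zero if $\sum e_i\geq s$. If $\sum e_i=s-1$, it is divisible by
\[
\prod_{1\leq i<j\leq p}\ \prod_{u=n-k_i}^{k_j}\ \prod_{b=-e_jm}^{(e_i+1)m-1+\eps}(y_i-t^uq^by_j).
\]
\end{theorem}
\begin{proof}
The $i$th cluster contains $e_i$ disjoint wheels, which proves the first claim. In the product we have $0<u<n$, so the linear forms are pairwise nonproportional by (\ref{spec}). It suffices to show that $f$ vanishes when $y_i=t^uq^by_j$.

Write $b=\sigma+(c_i-c_j)m$ with $0\leq c_i\leq e_i$, $0\leq c_j\leq e_j$ and $0\leq\sigma<m+\eps$. Put $y_i'=t^{c_in}y_i$ and $y_j'=t^{c_jn}y_j$, so that $y_i'=t^uq^\sigma y_j'$. The entries $y_i',ty_i',\dots,t^{k_i-1}y_i'$ of the $i$th cluster have $c_in$ entries on their right and $(e_i-c_i)n$ on their left, and these others form $e_i$ wheels. The same holds for $j$. Since $u\leq k_j$ and $n-u\leq k_i$, there are $s-1$ disjoint wheels avoiding the cycle
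\[
y_j',\ ty_j',\ \dots,\ t^{u-1}y_j',\ y_i',\ ty_i',\ \dots,\ t^{n-u-1}y_i'.
\]
The step from $t^{u-1}y_j'$ to $y_i'$ has ratio $tq^\sigma$, the closing step has ratio $tq^{m-\sigma}$, and the others have ratio $t$. All steps but the closing one move to the left. If $\sigma<m$, the cycle is therefore an $s$th wheel. If $\sigma=m$, then $f$ is symmetric, and the cycle becomes a wheel once the two clusters are interchanged.
\end{proof}

\subsection{The minimal degree in $I_1$}
For $\eps\in\{0,1\}$ and $\ell\geq0$, define the \emph{staircase} $\delta^\eps_\ell\in\N^\ell$ by
\[
(\delta^\eps_\ell)_a=(m+\eps)\Big\lfloor\frac{\ell-a}{n-1}\Big\rfloor.
\]
The following bound can also be read from the basis of $I_1$ given in \cite{Kas}. We give a direct proof.

\begin{lemma}\label{mindeg}
For every $\ell\geq0$, a nonzero polynomial in $I_1^{(\ell)}$ has degree at least $|\delta^0_\ell|$.
\end{lemma}
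\begin{proof}
We use induction on $\ell$, the case $\ell<n$ being trivial. Put $\ell'=\ell-n+1$. Suppose that the space $W$ of homogeneous polynomials of degree $d$ in $I_1^{(\ell)}$ is nonzero, and let $Z\subset(\C^*)^\ell$ be its zero set. By Lemma \ref{stable} and (\ref{Ti}), if $z\in Z$ then $(z_2,\dots,z_\ell,qz_1)\in Z$, and $zs_i\in Z$ provided that $z_i\neq tz_{i+1}$.

Assume that all of $W$ vanishes at $(x_1,\dots,x_{\ell'},C(y,n-1))$ identically. Take the $x_i\in\C^*$ outside the group generated by $q$ and $t$. We claim that
\[
z(\mu)=(x_1,\dots,x_{\ell'},q^{\mu_1}t^{n-2},\dots,q^{\mu_{n-2}}t,q^{\mu_{n-1}})\in Z
\]
for every partition $\mu$ with at most $n-1$ parts. This holds for $\mu=0$. Suppose that $z(\mu)\in Z$ and that a cell can be added to row $a$ of $\mu$. Let $\zeta=q^{\mu_a}t^{n-1-a}$. By (\ref{spec}), no entry on the left of $\zeta$ equals $t\zeta$, and no entry on its right equals $tq\zeta$. So, without leaving $Z$, we can move $\zeta$ to the first place, rotate it into $q\zeta$ in the last place, and move $q\zeta$ leftwards to the original place. This proves the claim. These points are Zariski dense, which contradicts $W\neq0$.

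Hence, by Theorem \ref{divide}, some $f\in W$ satisfies
\[
f(x_1,\dots,x_{\ell'},C(y,n-1))=g(x,y)\prod_{i=1}^{\ell'}\prod_{b=0}^{m-1}(x_i-t^{n-1}q^by),\qquad g\neq0.
\]
If $x$ has a wheel, the left side vanishes for all $y$. So the coefficients of $g$ with respect to $y$ lie in $I_1^{(\ell')}$, and $d\geq m\ell'+|\delta^0_{\ell'}|=|\delta^0_\ell|$.
\end{proof}

\section{Quasistaircase Macdonald polynomials}\label{secQS}
\subsection{Quasistaircases and their permutations}
The \emph{quasistaircases} are
\[
\lambda^\eps=[\delta^\eps_L+sm+\eps,\ 0^{sn-1}]\in\N^N.
\]
We use $\eps=1$ for symmetric polynomials and $\eps=0$ for nonsymmetric ones. If $s=1$, then $\lambda^\eps=\delta^\eps_N$.

A rearrangement of a partition is a \emph{reverse lattice permutation} if, in each of its final segments, every part of the partition occurs at least as often as every larger part. Exchanging $v_i<v_{i+1}$ preserves this property. Let $\mathcal L$ be the set of reverse lattice permutations of $\lambda^0$.

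The vector $(\lambda^1)^-$ is $s$-admissible. So is every $v\in\mathcal L$: the lattice condition is exactly (A1) together with the case $c=s$ of (A2), and the other conditions hold for all rearrangements of $\lambda^0$. By Theorem \ref{member}, $P_{\lambda^1}\in I_s$, and the span $\mathcal E$ of the $E_v$, $v\in\mathcal L$, lies in $I_s$.

We need the following part of the main theorem of \cite{CD} (see Appendix \ref{Not}).

\begin{theorem}[Colmenarejo--Dunkl]\label{thCD}
If $v\in\mathcal L$ and $vs_i\notin\mathcal L$, then $E_vT_i=-E_v$.
\end{theorem}

If $v$ and $vs_i$ are distinct elements of $\mathcal L$, then both polynomials in (\ref{up}) are regular, so $\rho\neq1$. Consequently, for every $v\in\mathcal L$, the polynomial $E_vT_i$ is a linear combination of $E_v$ and, if $vs_i\in\mathcal L$, of $E_{vs_i}$. In particular $\mathcal E$ is stable under the $T_i$.

\subsection{The linear factors}
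Let $p\geq1$ and $\e=(e_1,\dots,e_p)\in\N^p$ satisfy
\begin{equation}\label{type}
e_1+\dots+e_p=s-1,\qquad\ell:=N-(s-1)n-p(n-1)\geq0.
\end{equation}
Put $\X=\{x_1,\dots,x_\ell\}$, $C_j=C(y_j,(e_j+1)n-1)$ and
\[
f[\e]=f(x_1,\dots,x_\ell,C_1,\dots,C_p).
\]
The positions occupied by $C_j$ form the $j$th \emph{block}. Define the alphabets
\begin{align*}
\B_j&=\{y_j,ty_j,\dots,t^{n-2}y_j\},\\
\U_j&=\{t^{n-1}q^by_j:\ -e_jm\leq b<m+\eps\},\\
\V_j&=\{t^{n-1}q^{-b}y_j:\ \eps\leq b<e_jm+\eps\},
\end{align*}
and set
\begin{gather}
\Pi^\eps_\e=\prod_{j=1}^pR(\X+\B_1+\dots+\B_{j-1},\U_j)\,R(\B_{j+1}+\dots+\B_p,\V_j),\label{Pi}\\
\gamma^\eps_\e=\frac{F_\eps(e_1)\cdots F_\eps(e_p)}{F_\eps(s-1)},\qquad F_\eps(e)=\prod_{u=1}^{n-1}\prod_{b=0}^{em-1}(1-t^uq^{m+\eps+b}).\label{gamma}
\end{gather}
By (\ref{spec}), no $F_\eps(e)$ is zero.

\begin{proposition}\label{quotient}
Let $f=P_{\lambda^1}$ and $\eps=1$, or let $f\in\mathcal E$ and $\eps=0$. Then
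\[
\Lambda_\e(f):=\frac{f[\e]}{\gamma^\eps_\e\,\Pi^\eps_\e}
\]
is a polynomial that does not depend on $y_1,\dots,y_p$.
\end{proposition}
\begin{proof}
Up to a scalar, $\Pi^\eps_\e$ is the product of those factors of Theorem \ref{divide} that involve some $y_j$. For $i<j$, the resultant $R(\B_i,\U_j)$ accounts for the factors $y_i-t^uq^by_j$ with $b<m+\eps$. The resultant $R(\B_j,\V_i)$ accounts for the others, since
\begin{equation}\label{flip}
t^{u-1}y_j-t^{n-1}q^{-b}y_i=-t^{n-1}q^{-b}(y_i-t^uq^{m+b}y_j).
\end{equation}
So $g=\Lambda_\e(f)$ is a homogeneous polynomial. Using $L=\ell+(p-1)(n-1)$, one finds that $\deg\Pi^\eps_\e$ and $|\lambda^\eps|-|\delta^\eps_\ell|$ are both equal to
\[
\ell\big(p(m+\eps)+(s-1)m\big)+(n-1)\Big(\tbinom p2(m+\eps)+(p-1)(s-1)m\Big).
\]
Thus $g$ has total degree $|\delta^\eps_\ell|$. It remains to see that each of its monomials has degree at least $|\delta^\eps_\ell|$ in $\X$.

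Let $\eps=1$. The clusters consist of $\Y=\B_1+\dots+\B_p$ and of $s-1$ wheels. Deleting the first $p(n-1)$ rows and the first $(s-1)m$ columns of $\lambda^1$ leaves the diagram of $\delta^1_\ell$. So Lemma \ref{hook} gives the bound for $f[\e]$. It passes to $g$, because $\Pi^1_\e$ does not vanish identically at $x_1=\dots=x_\ell=0$.

Let $\eps=0$. If $x$ has a wheel, then $f[\e]=0$ for all $y$, while $\Pi^0_\e$ remains a nonzero polynomial in $y$. So the coefficients of $g$ with respect to $y_1,\dots,y_p$ lie in $I_1^{(\ell)}$, and Lemma \ref{mindeg} applies.
\end{proof}

\subsection{The case $\e=(0,\dots,0,s-1)$}
Put $h_j=(s+p-1-j)m$ for $0\leq j<p$, and $h_p=0$. For a reverse lattice permutation $w$ of $\delta^0_\ell$, define
\begin{equation}\label{vwe}
v(w,\e)=[w+h_0,\ 0^{e_1n},h_1^{n-1},\ 0^{e_2n},h_2^{n-1},\ \dots,\ 0^{e_pn},h_p^{n-1}]\in\mathcal L.
\end{equation}
The $j$th block of this vector is $[0^{e_jn},h_j^{n-1}]$.

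\begin{lemma}\label{base}
Let $\e=(0,\dots,0,s-1)$. Then $\Lambda_\e(P_{\lambda^1})=P_{\delta^1_\ell}$ and $\Lambda_\e(E_{v(w,\e)})=E_w$. For all other $v\in\mathcal L$, we have $\Lambda_\e(E_v)=0$.
\end{lemma}
\begin{proof}
Here $\gamma^\eps_\e=1$, and the second resultants in (\ref{Pi}) equal $1$. Suppose $p=1$, so that $\ell=L$. By Proposition \ref{quotient} we may set $y_1=0$, which gives
\[
\Lambda_\e(f)=f(x_1,\dots,x_L,0,\dots,0)/(x_1\cdots x_L)^{sm+\eps}.
\]
The claim follows from (\ref{stab}) and its symmetric counterpart.

If $p>1$, first apply the case $p=1$ to the last cluster. This extracts the factor $j=p$ of (\ref{Pi}). What remains is $P_{\delta^1_L}$, or $E_{w'}$ for a reverse lattice permutation $w'$ of $\delta^0_L$, or $0$, evaluated at $(x_1,\dots,x_\ell,C_1,\dots,C_{p-1})$. If $L=n-1$ there is nothing left to prove. Otherwise we conclude by induction on $p$, with $(s,N)$ replaced by $(1,L)$.
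\end{proof}

\subsection{Moving wheels from one cluster to the next}
Fix $i<p$ and write $e=e_i$, $e'=e_{i+1}$. Let $\e'$ be obtained from $\e$ by replacing $(e,e')$ with $(0,e+e')$. Let $G$ be the group of permutations of the $i$th block of $\e$, and put
\[
\mathcal S=\frac1{\phi_t(G)}\sum_{\sigma\in G}T_\sigma,\qquad\beta=\prod_{u=1}^{n-1}\frac{1-t^{en+u}}{1-t^u}=\frac{\phi_t(G)}{\phi_t(\mathfrak S_{en}\times\mathfrak S_{n-1})}.
\]

\begin{lemma}\label{merge}
We have $\Lambda_\e(P_{\lambda^1})=\Lambda_{\e'}(P_{\lambda^1})$, and $\Lambda_\e(f)=\beta\,\Lambda_{\e'}(f\mathcal S)$ for $f\in\mathcal E$.
\end{lemma}
\begin{proof}
By Proposition \ref{quotient} we may take $y_i=1$ and $y_{i+1}=t^{-e'n}=q^{e'm}$. Then
\[
C_i=(t^{(e+1)n-2},\dots,t,1),\qquad C_{i+1}=(t^{n-2},\dots,t^{-e'n}).
\]
Moving the last $n-1$ entries of $C_i$ to its front turns $(C_i,C_{i+1})$ into the corresponding two clusters of $\e'$. Now $f[\e]=(f\mathcal S)[\e]$ by (\ref{string}), and $f\mathcal S$ is symmetric in the variables of the $i$th block. Therefore $f[\e]=(f\mathcal S)[\e']$ at these points. If $f$ is symmetric, then $f\mathcal S=f$.

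The product $\Pi^\eps_\e$ is not identically zero at these points: its factors linking $y_i$ to $y_{i+1}$ become $t^{u-1}q^a-t^{n-1}q^b$ with $0<u<n$. The alphabets $\U_i$, $\U_{i+1}$, $\V_i$, $\V_{i+1}$ consist of the letters $t^{n-1}q^b$, with $b$ respectively in
\[
[-em,m+\eps),\quad[0,(e'+1)m+\eps),\quad(-em-\eps,-\eps],\quad(-\eps,e'm-\eps].
\]
Passing to $\e'$ transfers the letters with $b<0$ from $\U_i$ to $\U_{i+1}$, and all of $\V_i$ to $\V_{i+1}$. Hence, using (\ref{flip}),
\[
\frac{\Pi^\eps_{\e'}}{\Pi^\eps_\e}
=\prod_{u=1}^{n-1}\frac{\prod_{b=1}^{em}(t^{u-1}-t^{n-1}q^{-b})}{\prod_{b=\eps}^{em-1+\eps}(t^{u-1}q^{e'm}-t^{n-1}q^{-b})}
=q^{(\eps-1)(n-1)em}\,\frac{F_1(e)F_\eps(e')}{F_\eps(e+e')}.
\]
For $\eps=1$ this is $\gamma^1_\e/\gamma^1_{\e'}$. For $\eps=0$ it is $\beta\gamma^0_\e/\gamma^0_{\e'}$, because
\[
q^{-(n-1)em}\frac{F_1(e)}{F_0(e)}=\prod_{u=1}^{n-1}\frac{q^{-em}-t^uq^m}{1-t^uq^m}=\prod_{u=1}^{n-1}\frac{t^{en}-t^{u-n}}{1-t^{u-n}}=\beta.\qedhere
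\]
\end{proof}

\section{Proof of a conjecture of Bernevig and Haldane}\label{secMain}
\subsection{Clustering properties of $P_{\lambda^1}$}

\begin{theorem}\label{mainP}
Let $(q,t)$ satisfy (\ref{spec}), let $\e$ satisfy (\ref{type}), and let $C_j=C(y_j,(e_j+1)n-1)$. Then, with the notation (\ref{Pi}) and (\ref{gamma}),
\[
P_{\lambda^1}(x_1,\dots,x_\ell,C_1,\dots,C_p)=\gamma^1_\e\;\Pi^1_\e\;P_{\delta^1_\ell}(x_1,\dots,x_\ell).
\]
\end{theorem}
\begin{proof}
Apply Lemma \ref{merge} for $i=1,\dots,p-1$ in turn, and then Lemma \ref{base}.
\end{proof}

Formula (\ref{rect}) is the case $s=p=1$, $\ell\leq n-1$.

\begin{example}\label{exP}
Let $q=t^{-2}$, so that $n=2$ and $m=1$, and put
\[
D=\prod_{c\in\{-1,1,3\}}(x-t^cy_1)(x-t^cy_2)(y_1-t^cy_2).
\]
Two of the cases examined experimentally in \cite{DL} are $\e=(1,1)$ and $\e=(2,1)$. The theorem gives
\begin{align*}
P_{[6,4]}(x,C(y_1,3),C(y_2,3))&=t^2\frac{1-t^3}{1-t^5}(y_2-t^3y_1)D,\\
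P_{[7,5]}(x,C(y_1,5),C(y_2,3))&=t^4\frac{1-t^3}{1-t^7}(x-t^5y_1)(y_2-t^3y_1)(y_2-t^5y_1)D.
\end{align*}
\end{example}

\subsection{The Jack polynomials $P^{(-n/m)}_\lambda$}
We write $y^{\times a}$ for $a$ variables equal to $y$.

\begin{corollary}\label{jack}
Let $\gcd(m,n)=1$ and $\alpha=-n/m$.
\begin{enumerate}
\item If $\lambda^-$ is $s$-admissible, then $P^{(\alpha)}_\lambda$ is well defined. If $a_i=e_in+k_i$ are as in Theorem \ref{divide} and $\sum e_i=s-1$, then $P^{(\alpha)}_\lambda(y_1^{\times a_1},\dots,y_p^{\times a_p})$ is divisible by
\[
\prod_{i<j}(y_i-y_j)^{\max(0,\,k_i+k_j-n+1)\,((e_i+e_j+1)m+1)}.
\]
\item If $\e$ satisfies (\ref{type}) and $a_j=(e_j+1)n-1$, then
\begin{multline*}
P^{(\alpha)}_{\lambda^1}(x_1,\dots,x_\ell,y_1^{\times a_1},\dots,y_p^{\times a_p})
=g_\e\prod_{i<j}(y_i-y_j)^{(n-1)((e_i+e_j+1)m+1)}\\
\times\prod_{i=1}^\ell\prod_{j=1}^p(x_i-y_j)^{(e_j+1)m+1}\;P^{(\alpha)}_{\delta^1_\ell}(x_1,\dots,x_\ell),
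\end{multline*}
where, with $H(e)=\prod_{u=1}^{n-1}\prod_{b=m+1}^{(e+1)m}(bn-um)$,
\[
g_\e=(-1)^{(n-1)m\sum_j(p-j)e_j}\,\frac{H(e_1)\cdots H(e_p)}{H(s-1)}\neq0.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
In the generic $P_\lambda$, substitute $t=\exp\eta$ and $q=\exp(\theta\eta)$. Near $(\theta,\eta)=(\alpha,0)$, a factor $1-q^at^b$ of $c_\lambda$ is $\eta(a\theta+b)$ times a unit. So the coefficients of $P_\lambda$ can only have poles along $\eta=0$ and $\theta=\alpha$. There is none along $\eta=0$, since the Jack limit exists for generic $\theta$. There is none along $\theta=\alpha$ by Theorem \ref{member}, since (\ref{spec}) holds there for real $\eta\neq0$. The coefficients are therefore holomorphic at $(\alpha,0)$. Now set $\theta=\alpha$ and let $\eta\to0$ in Theorems \ref{divide} and \ref{mainP}.
\end{proof}

For $\e=(1,\dots,1)$, part (2) proves (\ref{BH3}) and determines the constant. For instance, the first formula of Example \ref{exP} gives $g_\e=-3/5$. Since $J^{(-2)}_{[6,4]}=5760\,P^{(-2)}_{[6,4]}$, this agrees with the value $-3456$ computed in \cite{CDL1}. Theorem 1.1 of \cite{BGS} is part (1) for the labels described in Remark \ref{remBGS} and the sizes $dn,\dots,dn,dn-1,1,\dots,1$, where $d$ divides $s$.

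\subsection{Clustering properties of nonsymmetric Macdonald polynomials}
For $v\in\mathcal L$, let $\bar v$ be obtained by sorting each of the $p$ blocks of $v$ into nondecreasing order. Let $\mathrm{Inv}(v)$ be the set of pairs of positions $a<b$ that lie in the same block and satisfy $v_a>v_b$.

\begin{theorem}\label{mainE}
Let $(q,t)$ satisfy (\ref{spec}), let $\e$ satisfy (\ref{type}), and let $v$ be a reverse lattice permutation of $\lambda^0$. If $\bar v$ is one of the vectors $v(w,\e)$ of (\ref{vwe}), then
\[
E_v(x_1,\dots,x_\ell,C_1,\dots,C_p)=\gamma^0_\e\;\Pi^0_\e\;E_w(x_1,\dots,x_\ell)\prod_{(a,b)\in\mathrm{Inv}(v)}\frac{\langle v\rangle_b-t\langle v\rangle_a}{\langle v\rangle_b-\langle v\rangle_a}.
\]
Otherwise the left side is zero.
\end{theorem}
\begin{proof}
Suppose $(j,j+1)\in\mathrm{Inv}(v)$. If $vs_j\notin\mathcal L$, then (\ref{string}) and Theorem \ref{thCD} give $tE_v[\e]=-E_v[\e]$, so $E_v[\e]=0$. In this case $\bar v\notin\mathcal L$, so the theorem holds for $v$. If $vs_j\in\mathcal L$, then (\ref{string}) and (\ref{up}) give
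\[
E_v[\e]=\frac{1-t\rho}{1-\rho}E_{vs_j}[\e],\qquad\rho=\frac{\langle v\rangle_j}{\langle v\rangle_{j+1}}\neq1.
\]
Since $\langle vs_j\rangle=\langle v\rangle s_j$, repeating this step reduces the theorem, for a given $\e$, to the case $v=\bar v$.

We use induction on $\sum_j(p-j)e_j$. If this sum is zero, Lemma \ref{base} applies. Otherwise choose $i<p$ with $e_i>0$. With the notation of Lemma \ref{merge}, the theorem holds for $\e'$, and
\[
\Lambda_\e(E_v)=\Lambda_{\e'}(\beta E_v\mathcal S).
\]
Here $\beta E_v\mathcal S$ is a linear combination of polynomials $E_{\tilde v}$, where $\tilde v\in\mathcal L$ differs from $v$ by a permutation of the $i$th block of $\e$.

Suppose first that $v=v(w,\e)$. Its $i$th block is $[0^{e_in},h_i^{n-1}]$, and each generator $T_j$ of the stabilizer of this block acts on $E_v$ by $t$. Hence $\beta E_v\mathcal S=\sum_\sigma E_vT_\sigma$, where $\sigma$ runs over the shortest coset representatives of the stabilizer in $G$. By (\ref{up}), $E_vT_\sigma$ is $E_{v\sigma}$ plus terms attached to shorter representatives. The longest representative produces the block $[h_i^{n-1},0^{e_in}]$, that is, the vector $v(w,\e')$. So $E_{v(w,\e')}$ occurs with coefficient $1$. Every other $\tilde v$ has a zero in the $i$th block of $\e'$, and then $\Lambda_{\e'}(E_{\tilde v})=0$ by induction. Thus $\Lambda_\e(E_v)=E_w$.

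Conversely, suppose that $v=\bar v$ and $\Lambda_\e(E_v)\neq0$. Then $\Lambda_{\e'}(E_{\tilde v})\neq0$ for some $\tilde v$ as above. By induction, $v$ agrees with some $v(w,\e)$ outside the blocks $i$ and $i+1$, and its $i$th block contains all $n-1$ entries $h_i$. These are the largest entries of the block, so they stand at its end. If $i+1=p$, the remaining entries of the two blocks are zeros. If $i+1<p$, they are zeros and $n-1$ entries $h_{i+1}$. The lattice condition puts all the latter to the right of the first $h_i$, hence in block $i+1$. In both cases $v=v(w,\e)$.
\end{proof}

\begin{example}
\begin{enumerate}
\item Let $q=t^{-2}$. From (\ref{raise}) and (\ref{up}) one computes
\[
E_{[0,0,2,0]}=(x_3-tx_4)\big(x_3+x_4-t^{-1}(x_1+x_2)\big).
\]
At $(t^2y_1,ty_1,y_1,y_2)$ this equals $(y_1-ty_2)(y_2-ty_1)$, as the theorem states for $\e=(1,0)$.
\item For the same parameters and $\e=(1,1)$,
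\[
E_{[0,0,3,0,0,0]}(C(y_1,3),C(y_2,3))=\frac{t^2(y_1-ty_2)(y_1-t^3y_2)(y_2-ty_1)}{1+t+t^2}.
\]
\item For $q=t^{-3}$ and $\e=(0,0)$, we obtain a factorization observed in \cite{DL}:
\[
E_{[2,2,1,1,0,0]}(x_1,x_2,ty_1,y_1,ty_2,y_2)=t(y_1-ty_2)(y_1-t^2y_2)\prod_{i,j=1}^2(x_i-t^2y_j).
\]
\end{enumerate}
\end{example}

\section{Conclusion and perspectives}
Every linear factor found above comes from one mechanism: two clusters reach a relative position in which they create an $s$th wheel. For clusters of sizes $(e_j+1)n-1$, Theorems \ref{mainP} and \ref{mainE} show that no further factor involving the clusters can be added to Theorem \ref{divide}. We have not determined whether that theorem is also optimal for the other sizes. Nor do we claim that the $s'$-admissible vectors with $s'\leq s$ exhaust the labels of regular Macdonald polynomials in $I_s$. It would be interesting to describe all such labels, and to find the quotients in Theorem \ref{divide} beyond the quasistaircases.

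\appendix
\section{About notations}\label{Not}
The parameters $(k,r)$ of \cite{BH,BGS,FJMM,Kas} are our $(n-1,m+1)$. In \cite{Kas} the variables are listed in the opposite order.

After the substitution $(q,t)\mapsto(q^{-1},t^{-1})$, which preserves (\ref{spec}), the operators $T_i$, $\pi$, $\xi_i$ of \cite{CD} become our $T_i^{-1}$, $\tau$, $\xi_i$. Their homogeneous polynomials, denoted there by $M_\alpha$, become our $E_\alpha$ up to powers of $q$ and $t$.

Their labels $\alpha(\mathbb S)$ are indexed by the reverse standard tableaux $\mathbb S$ whose row lengths $sn-1,n-1,n-1,\dots$ are the multiplicities of the parts of $\lambda^0$. The entry $\alpha(\mathbb S)_i$ is $0$ if $i$ lies in the first row, and $(s+j-2)m$ if $i$ lies in row $j\geq2$. These labels are exactly the elements of $\mathcal L$. We have $\alpha(\mathbb S)s_i\notin\mathcal L$ exactly when $i$ and $i+1$ lie in the same column of $\mathbb S$. By \cite[Theorem 1.1]{CD}, the specialized $M_{\alpha(\mathbb S)}$ transform under the Hecke algebra as the seminormal basis of that shape. In particular $T_i$ acts by $-1$ when $i$ and $i+1$ share a column, which is Theorem \ref{thCD}.

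\end{document}
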